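\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\setlist[enumerate]{label={\itshape(\roman*)}}

\newcommand{\cC}{\mathbb{C}}
\newcommand{\cD}{\mathbb{D}}
\newcommand{\cE}{\mathbb{E}}
\newcommand{\cH}{\mathbb{H}}
\newcommand{\cK}{\mathbb{K}}
\newcommand{\cM}{\mathbb{M}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\Cex}{\cC_{\mathrm{ex}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\inar}{\mathrel{\epsilon}}
\newcommand{\pbk}[1]{\langle #1\rangle}
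\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Hom}{Hom}

\title[Fullness and exact completion]{Fullness, weak dependent products\\ and exact completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a category with weak finite limits satisfies a categorical form of Aczel's Fullness Axiom,
then its exact completion is locally cartesian closed,
and this in turn provides the category with weak dependent products.
We show that neither implication can be reversed,
even when the category has finite products and its completion is a pretopos with a natural numbers object.
In particular, the characterisation of local cartesian closure stated by Carboni and Rosolini is false for weak finite limits.
For well-pointed completions we prove that the three conditions are equivalent under excluded middle,
and we separate them over intuitionistic logic:
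the Constructive Elementary Theory of the Category of Sets is consistent with the negation of Fullness for its choice objects.
We also show that, in the presence of finite products,
local cartesian closure amounts to weak simple products together with a condition on diagonals.
\end{abstract}

\maketitle

%---------------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

An exact category with enough projectives is determined by its projectives:
they form a category $\cC$ with weak finite limits,
from which the whole is recovered as the exact completion $\Cex$~\cite{CaVi}.
Setoids in Martin-L\"of type theory arise in this way,
and so does every model of Palmgren's Constructive Elementary Theory of the Category of Sets (CETCS)~\cite{Pa}.
In these two cases $\cC$ is \emph{quasi-cartesian}, that is, it has finite products and weak equalisers,
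but it need not have pullbacks.
One would like to read off from $\cC$ whether $\Cex$ is locally cartesian closed.

Carboni and Rosolini stated that this happens exactly when $\cC$ has weak dependent products~\cite{CaRo}.
Emmenegger found that their argument, which is correct for finite limits, does not go through for weak ones.
He obtained a characterisation by strengthening weak dependent products
so as to take every pseudo-equivalence relation into account~\cite{EmL}.
Versions for quotient completions of doctrines are discussed in~\cite{MPR,Ci}.
A different route was taken by Emmenegger and Palmgren~\cite{EP}.
Their main theorem concerns quasi-cartesian categories whose objects are all choice objects.
It derives the local cartesian closure of $\Cex$ from \emph{closure for pseudo-relations},
an indexed form of the Fullness Axiom of constructive set theory~\cite{Ac,AcRa}.
This was extended in~\cite{EmF} to all categories with weak finite limits,
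where Fullness takes the form of the existence of \emph{dependent full diagrams}.
The resulting picture is
\begin{equation}
\label{eq:chain}
\text{Fullness}
\ \Longrightarrow\
\Cex \text{ is locally cartesian closed}
\ \Longrightarrow\
\text{weak dependent products},
\end{equation}
and the three conditions agree when $\cC$ has pullbacks~\cite{EmF}.
As far as we know, neither converse has been proved or refuted in general.
The converse of the first implication would turn the theorem of~\cite{EP} into a characterisation.
The converse of the second is the statement of Carboni and Rosolini.

The aim of this paper is to decide both converses,
for ordinary categories as well as in the constructive and well-pointed setting of~\cite{EP}.

We first weaken the hypothesis of the theorem of~\cite{EP} to one which is also necessary.
A quasi-cartesian category has a locally cartesian closed exact completion if and only if it has weak simple products
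and satisfies Emmenegger's condition along the diagonals $J\to J\times J$ (Theorem~\ref{thm:diag}).
This is a short refinement of~\cite{EmL}.
We also show that, if all objects are choice objects and excluded middle is assumed,
then weak dependent products already suffice and both converses hold (Theorem~\ref{thm:lem}).

The main results say that both converses fail in general.
We construct a locally cartesian closed pretopos with enough projectives whose projectives do not satisfy Fullness.
We also construct a cartesian closed Heyting pretopos with enough projectives which is not locally cartesian closed,
although its projectives have weak dependent products (Theorem~\ref{thm:plain}).
In both examples the projectives are closed under finite products and there is a natural numbers object.
Thus it is the statement in~\cite{CaRo}, and not only its proof, that fails for weak finite limits.
The same is true of the characterisation of cartesian closure given there (Corollary~\ref{cor:cc}).

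By Theorem~\ref{thm:lem}, no such example can be well-pointed in classical mathematics.
The theory of~\cite{EP} is intuitionistic, however, and there the two separations persist (Theorem~\ref{thm:kripke}).
In particular, CETCS is consistent with the assertion that its choice objects are \emph{not} closed for pseudo-relations.
So the hypothesis of Theorem~\ref{thm:diag} is strictly weaker than that of~\cite{EP} even for models of CETCS,
and it cannot be relaxed further to weak dependent products.
Lubarsky used Kripke models to show that Exponentiation does not imply Fullness in constructive set theory~\cite{Lu}.
Our situation is different because CETCS contains the Presentation Axiom,
under which Exponentiation does give a full set for any two given sets~\cite{AcRa}.
What fails in our model is the possibility of finding full sets uniformly in a parameter.

All four examples come from two reflective subcategories of the stable category of graded modules over $\mathbb{F}_2[x]/(x^3)$.
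Several of the tools are borrowed.
Stable categories are treated in~\cite{Ha}.
The proof of Proposition~\ref{prop:transfer} combines the orthogonality argument
familiar from semi-left-exact reflections~\cite{CHK}
with an instance of Freyd's observation that representable functors on a triangulated category are injective~\cite{Fr}.
The Kripke models use homotopy categories of fibrations, as in~\cite{vdBM},
and obtain well-pointedness from generic elements, as in Shulman's stack semantics~\cite{Sh}.

Sections~\ref{sec:excat} and~\ref{sec:closure} use intuitionistic logic, except where excluded middle is stated as a hypothesis.
The models in the remaining sections are constructed in ZFC.

Section~\ref{sec:excat} fixes the terminology,
and Section~\ref{sec:closure} proves the two positive results.
Section~\ref{sec:refl} introduces the two reflections
and determines which dependent products they preserve.
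Section~\ref{sec:counter} assembles them into counterexamples to the converses of~\eqref{eq:chain},
and Section~\ref{sec:cetcs} into Kripke models.

%---------------------------------------------------------------------------
\section{Exact and quasi-cartesian categories}
\label{sec:excat}

Regular epis in an exact category $\cE$ are called \emph{covers}.
A \emph{projective cover} of $\cE$ is a full subcategory $\cC$ of projective objects
such that every object of $\cE$ is covered by one in $\cC$.

\begin{theor}[\cite{CaVi}]
\label{thm:cv}
A projective cover $\cC$ of an exact category $\cE$ has weak finite limits, and $\cE\simeq\Cex$.
Every category with weak finite limits is a projective cover of its exact completion,
and the embedding preserves the finite limits that exist.
\end{theor}

We may therefore work with a pair $\cC\subseteq\cE$ as in the theorem.
All limits are taken in $\cE$.
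A subobject in $\cE$ is determined by the arrows with domain in $\cC$ that factor through it.

\begin{defin}
\label{def:generic}
Let $b\colon B\to X$ and $f\colon X\to I$ be arrows in $\cE$.
A \emph{section of $b$ at} $w\colon W\to I$ is an arrow $s\colon W\times_I X\to B$ over $X$.
Its restriction along $h\colon W'\to W$ is written $s\cdot h$.

Suppose that $I$ is in $\cC$.
A \emph{generic section of $b$ along $f$} is an arrow $\phi\colon F\to I$ in $\cC$ together with a section $e$ at $\phi$,
such that every section at an arrow $w\colon W\to I$ of $\cC$ equals $e\cdot h$ for some $h\colon W\to F$ with $\phi h=w$.

We say that $\cC$ has \emph{weak dependent products} if generic sections exist whenever $B$ and $X$ are in $\cC$.
It has \emph{weak simple products} if they exist whenever $f$ is a projection $I\times A\to I$ and $A$ and $B$ are in $\cC$.
\end{defin}

These are the notions of~\cite{CaRo}, expressed in $\cE$.
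Indeed, an arrow out of a weak product or weak pullback in $\cC$ is ``determined by projections''
exactly when it factors through the corresponding limit in $\cE$, see~\cite{EmF}.
If the dependent product $\Pi_f b$ exists in $\cE$,
then covering it with an object of $\cC$ gives a generic section.

\begin{defin}
\label{def:full}
Let $g\colon Y\to X$ and $f\colon X\to I$ be arrows in $\cC$.
A \emph{total relation at} $w\colon W\to I$ is a subobject of $W\times_I Y$ which covers $W\times_I X$.
A \emph{dependent full diagram} over $f,g$ is an arrow $\phi\colon F\to I$ in $\cC$ together with a total relation $\alpha$ at $\phi$,
such that every total relation at an arrow $w\colon W\to I$ of $\cC$ contains $h^*\alpha$
for some $h\colon W\to F$ with $\phi h=w$.
\end{defin}

This is the definition of~\cite{EmF}, with spans in $\cC$ replaced by their images in $\cE$.

We turn to the setting of~\cite{EP}.
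An \emph{element} $x\in X$ is an arrow $\one\to X$,
and $y\inar f$ means that $y=fx$ for some element $x$.
Injections and surjections are defined in terms of elements.
A \emph{choice object} is one onto which every surjection splits.
A category is \emph{elemental} if arrows that agree on elements are equal and bijections are invertible.
If $\cC$ is quasi-cartesian, then $\cE$ is elemental if and only if every object of $\cC$ is a choice object in $\cC$~\cite[Section~3]{EP}.
In that case the covers of $\cE$ are its surjections, and subobjects can be compared on elements.

\begin{defin}[\cite{EP}]
\label{def:pseudo}
Let $g\colon Y\to X$ and $f\colon X\to I$ be arrows in a quasi-cartesian category $\cC$.
A \emph{pseudo-relation over $f,g$ with domain index} $i\in I$ is an arrow $r\colon R\to X\times Y$ of $\cC$ such that,
for all $x\in X$ and $y\in Y$,
\begin{equation}
\label{eq:pseudo}
\pbk{x,y}\inar r\ \Rightarrow\ gy=x
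\qquad\text{and}\qquad
fx=i\ \Leftrightarrow\ (\exists y'\in Y)\,\pbk{x,y'}\inar r.
\end{equation}
Arrows $\phi\colon F\to I$ and $\alpha\colon P\to F\times X\times Y$ of $\cC$ form a \emph{full family} over $f,g$ if
\begin{enumerate}[label=(\alph*)]
\item for each $c\in F$, the relation $\pbk{c,x,y}\inar\alpha$ between $x$ and $y$ satisfies~\eqref{eq:pseudo} with $i=\phi c$, and
\item for each pseudo-relation $r$ with domain index $i$ there is $c\in F$ such that $\phi c=i$ and
$\pbk{c,x,y}\inar\alpha$ implies $\pbk{x,y}\inar r$.
\end{enumerate}
The category $\cC$ is \emph{closed for pseudo-relations} if all composable pairs have full families.
\end{defin}

\begin{theor}[\cite{EP,EmF}]
\label{thm:known}
The category $\cE$ is locally cartesian closed in each of the following cases.
\begin{enumerate}
\item $\cC$ is quasi-cartesian and closed for pseudo-relations, and its objects are choice objects.
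\item $\cC$ has all dependent full diagrams.
\end{enumerate}
\end{theor}

%---------------------------------------------------------------------------
\section{Generic sections and exponentiation}
\label{sec:closure}

The next lemma is, in substance, Emmenegger's characterisation~\cite{EmL}.
We include a proof because our formulation differs from his.

\begin{lem}
\label{lem:crit}
The category $\cE$ is locally cartesian closed if and only if, for every $X\to I$ in $\cC$,
every arrow of $\cE$ with codomain $X$ has a generic section along it.
\end{lem}

\begin{proof}
Necessity was observed above.
For sufficiency, let $b\colon B\to A$ and $f\colon A\to J$ be arrows in $\cE$.
Choose covers $p\colon I\to J$ and $\pbk{f',q}\colon X\to I\times_J A$ with $I$ and $X$ in $\cC$.
For every $W\to I$, the induced arrow $W\times_I X\to W\times_J A$ is a cover.
Let $\phi\colon F\to I$ and $e$ be a generic section of $q^*b$ along $f'$,
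and regard $e$ as an arrow $F\times_I X\to B$ over $A$.

Suppose first that $b$ is monic, and let $v\colon W\to J$ with $W$ in $\cC$.
If $W\times_J A\to A$ factors through $b$, then any lift of $v$ to $I$ carries a section of $q^*b$, so $v$ lifts to $F$.
Conversely, if $v$ lifts to $F$, then $W\times_I X\to A$ factors through $b$, and hence so does $W\times_J A\to A$.
Thus the image of $p\phi$ is $\forall_f b$.
It follows that the internal logic of $\cE$ has universal quantification and implication.

For arbitrary $b$, use this logic to define $c\sim c'$ on $F$ as the conjunction of $p\phi c=p\phi c'$ and
\[
(\forall x,x':X)\,\bigl(f'x=\phi c\,\land\,f'x'=\phi c'\,\land\,qx=qx'\ \Rightarrow\ e(c,x)=e(c',x')\bigr).
\]
This relation is symmetric, and it is transitive because $\pbk{f',q}$ is a cover.
Let $Q\to J$ be the quotient by $\sim$ of $G=\{c:F\mid c\sim c\}$.
The arrow $e$ descends along the cover $G\times_I X\to Q\times_J A$ to a section of $b$ at $Q\to J$.
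By the definition of $\sim$, two arrows $W\to Q$ over $J$ that induce the same section are equal.

Let $s$ be a section of $b$ at $v\colon W\to J$.
If $W$ is in $\cC$, lift $v$ to $I$.
The restriction of $s$ to $W\times_I X$ has the form $e\cdot h$.
Since it factors through $W\times_J A$, the arrow $h$ lands in $G$, and the resulting arrow $W\to Q$ induces $s$.
For general $W$, apply this to a cover of $W$ by an object of $\cC$.
By uniqueness, the arrow obtained descends to $W$.
Hence $Q$ is $\Pi_f b$.
\end{proof}

When $\cC$ has products, non-projective objects need only be considered along diagonals.

\begin{theor}
\label{thm:diag}
Let $\cC$ be quasi-cartesian.
Then $\Cex$ is locally cartesian closed if and only if
\begin{enumerate}
\item $\cC$ has weak simple products, and
\item for every $J$ in $\cC$, every arrow of $\Cex$ with codomain $J$ has a generic section along the diagonal $J\to J\times J$.
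\end{enumerate}
\end{theor}

\begin{proof}
Both conditions are necessary.
Assume them, and take $f\colon X\to I$ in $\cC$ and $b\colon B\to X$ in $\Cex$.
Put $J=I\times X$ and $\gamma=\pbk{f,\id}\colon X\to J$.
The pullback of the diagonal of $J$ along $k=\pbk{\id,\gamma\,\pr_2}\colon J\to J\times J$ is $\gamma$,
and the other projection of this pullback is again $\gamma$.
Moreover $b$ is the pullback of $I\times b\colon I\times B\to J$ along $\gamma$.
So sections of $b$ at $v\colon V\to J$, taken along $\gamma$,
are the same as sections of $I\times b$ at $kv$, taken along the diagonal.
Take a generic section of $I\times b$ along the diagonal, pull it back along $k$ and cover the result with an object $G$ of $\cC$.
This gives a generic section $\psi\colon G\to J$, $e$ of $b$ along $\gamma$.

By \textit{(i)}, the arrow $\psi$ has a generic section $\phi\colon F\to I$, $e'\colon F\times X\to G$ along $J\to I$.
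For every $w\colon W\to I$ we have $W\times_I X=(W\times X)\times_J X$,
so sections of $b$ at $w$ along $f$ are sections of $b$ at $w\times X$ along $\gamma$.
In particular $e\cdot e'$ is a section at $\phi$.
If $W$ is in $\cC$, then so is $W\times X$.
Hence any section at $w$ is $e\cdot h'$ for some $h'\colon W\times X\to G$ over $J$,
and $h'=e'(h\times X)$ for some $h\colon W\to F$ over $I$.
Therefore $e\cdot e'$ is generic, and Lemma~\ref{lem:crit} applies.
\end{proof}

In the well-pointed case, classical logic allows us to omit the non-projective objects altogether.

\begin{theor}
\label{thm:lem}
Assume the law of excluded middle.
Let $\cC$ be a quasi-cartesian category whose objects are all choice objects.
The following are equivalent.
\begin{enumerate}
\item $\cC$ is closed for pseudo-relations.
\item $\Cex$ is locally cartesian closed.
\item $\cC$ has weak dependent products.
\end{enumerate}
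\end{theor}

\begin{proof}
By Theorem~\ref{thm:known} we only have to derive \textit{(i)} from \textit{(iii)}.
We claim that every subobject $U$ of an object $X$ of $\cC$ is projective.
If $U$ has no elements, then every arrow into $U$ is bijective, hence invertible, and $U$ is projective.
If $U$ contains all the elements of $X$, then $U=X$.
So suppose that $u_0$ is an element of $U$ and that $x_0\in X$ is not.
Covering the pullback of $U$ along $x_0$, we find an object $O$ of $\cC$ without elements.

Any subobject $S$ of an object $J$ of $\cC$ is the image of some $p\colon P\to J$ in $\cC$.
The projection $P\times O\to P$ has a section at $j\in J$ if and only if the fibre $P_j$ has no elements,
since in that case $P_j\times O\to P_j$ is bijective.
Thus, if $\phi\colon F\to J$ carries a generic section of this projection along $p$,
the elements of the image of $\phi$ are exactly those not in $S$.
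Using these complements, intersections and excluded middle,
we obtain a subobject of $X\times X$ whose elements are the pairs $\pbk{x,x'}$ such that
\[
(x\inar U\land x'=x)\ \lor\ (\lnot\, x\inar U\land x'=u_0).
\]
Its first projection is bijective, so it is the graph of a retraction of $X$ onto $U$.
This proves the claim.

Now let $\phi\colon F\to I$, $e$ be a generic section of $g\colon Y\to X$ along $f\colon X\to I$.
Cover $F\times_I X$ with an object $P$ of $\cC$,
and let $\alpha\colon P\to F\times X\times Y$ be induced by the two projections and $e$.
Condition (a) of Definition~\ref{def:pseudo} is clear.
A pseudo-relation $\pbk{r_1,r_2}\colon R\to X\times Y$ with domain index $i$ gives a surjection $R\to X_i$,
which has a section $\sigma$ by the claim.
Then $r_2\sigma$ is a section of $g$ at $i$, so it equals $e\cdot c$ for some $c\in F$ over $i$.
This $c$ is as required in (b).
\end{proof}

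%---------------------------------------------------------------------------
\section{Two reflections}
\label{sec:refl}

Let $\Lambda=\mathbb{F}_2[x]/(x^3)$, with $x$ in degree $-1$,
and let $\cM$ be a skeleton of the category of finite $\mathbb{Z}$-graded $\Lambda$-modules.
Its \emph{stable category} $\cT$ has the same objects,
and its arrows are homomorphisms modulo those that factor through a projective module.

Every object of $\cM$ is a direct sum of cyclic modules of length $1$, $2$ or $3$, and those of length $3$ are projective.
Let $a_{2j}$ and $a_{2j-1}$ be the cyclic modules generated in degree $j$ of length $1$ and $2$, respectively.
Let $d_{2j-1}\colon a_{2j-1}\to a_{2j}$ be the projection and $d_{2j}\colon a_{2j}\to a_{2j+1}$ the inclusion of the socle.
The non-zero homomorphisms among the $a_m$ are the identities, the $d_m$, and the composites $d_{2j}d_{2j-1}$.
Such a composite factors through the projective generated in degree $j+1$.
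The identities and the $d_m$ do not factor through a projective,
because a homomorphism from a module of length $l\leq 2$ to a projective $P$ lands in $x^{3-l}P$.
Thus every object of $\cT$ is a finite direct sum of objects $a_m$, and
\[
\cT(a_l,a_m)=
\begin{cases}
\mathbb{F}_2 & \text{if } m=l \text{ or } m=l+1,\\
0 & \text{otherwise.}
\end{cases}
\]
Checking on $W=a_l$, we find that for every $W$ the sequence
\begin{equation}
\label{eq:exact}
\cT(W,a_{m-1})\longrightarrow\cT(W,a_m)\longrightarrow\cT(W,a_{m+1})
\end{equation}
is exact, and that composition is a perfect pairing
\begin{equation}
\label{eq:pair}
\cT(W,a_m)\times\cT(a_{m-1},W)\longrightarrow\cT(a_{m-1},a_m)=\mathbb{F}_2.
\end{equation}

\begin{defin}
Let $L_1=\{0,2\}$ and $L_2=\{m\in\mathbb{Z}\mid m\leq 0\}\cup\{2\}$.
For $k=1,2$, let $\cK_k$ be the full subcategory of $\cT$ on the finite direct sums of objects $a_m$ with $m\in L_k$.
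We write $L$ and $\cK$ when both cases are meant.
\end{defin}

The inclusion of $\cK$ has a left adjoint $r\colon\cT\to\cK$, which we take to be the identity on $\cK$.
Its unit $\eta$ at $a_m$ is the identity if $m\in L$.
It is $d_m$ if $m\notin L$ and $m+1\in L$, and it is $a_m\to0$ otherwise.
The universal property follows from the table of arrows, once we note that $m+2\notin L$ in the second case.
In particular, the unit at $a_1$ is $d_1\colon a_1\to a_2$.
For $m\in L$, the map $\cT(rW,a_m)\to\cT(W,a_m)$ is bijective.
By~\eqref{eq:pair} its dual is the map
\begin{equation}
\label{eq:dual}
\cT(a_{m-1},W)\longrightarrow\cT(a_{m-1},rW)\qquad(m\in L)
\end{equation}
given by composition with $\eta_W$, which is therefore bijective too.

\begin{lem}
\label{lem:refl}
\begin{enumerate}
\item For $\cK=\cK_1$, the functor $r$ has a left adjoint.
\item For every $v\colon V\to rW$ with $V$ in $\cK$, there are $p\colon P\to V$ and $q\colon P\to W$ in $\cT$
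such that $r(p)$ is invertible and $vp=\eta_Wq$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m\in L$ and $m-1\notin L$, then $d_{m-1}$ is a unit, so~\eqref{eq:dual} gives natural bijections
\[
\cT(a_m,rW)\cong\cT(a_{m-1},rW)\cong\cT(a_{m-1},W).
\]
This applies to every $m\in L_1$.
Taking direct sums, each functor $\cK_1(V,r-)$ is representable, which proves \textit{(i)}.

For \textit{(ii)} we may assume that $V=a_m$ with $m\in L$.
If $m-1\notin L$, take $p=d_{m-1}$ and use~\eqref{eq:dual}.
If $m-1\in L$, take $p=\id$.
We then need $\cT(a_m,W)\to\cT(a_m,rW)$ to be onto, and we may assume that $W=a_l$.
The only case to consider is $l\notin L$ and $rW=a_{l+1}$.
There $l\neq m-1,m$, so $\cT(a_m,a_{l+1})=0$.
\end{proof}

For the rest of this section $\cD$ is a small category with finite products,
and $\rho=\id\times r\colon\cD\times\cT\to\cD\times\cK$.
We write $\PSh$ for presheaves of sets and $\yo$ for the Yoneda embedding.
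Restriction
\[
\rho^*\colon\PSh(\cD\times\cK)\longrightarrow\PSh(\cD\times\cT)
\]
is full and faithful.
Its essential image consists of the presheaves that invert all the units $\eta_U\colon U\to\rho U$, and we call these \emph{local}.
The functor $\rho^*$ preserves limits and colimits, and it preserves representables because $\rho$ has a right adjoint.
It therefore preserves projectives, which are the retracts of sums of representables.

\begin{prop}
\label{prop:transfer}
\begin{enumerate}
\item The functor $\rho^*$ preserves exponentials and universal quantification.
\item It preserves the dependent product of $g\colon Y\to X$ along $f\colon X\to I$
whenever $X$ and $Y$ are finite limits of projectives.
\item For $\cK=\cK_1$ it preserves all dependent products.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\rho^*$ is full and faithful and preserves limits,
it is enough to show that these constructions, performed on local presheaves, give local presheaves.
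We use repeatedly that a local presheaf is a colimit of presheaves $\yo V$ with $V$ in $\cD\times\cK$,
and that it inverts every arrow which $\rho$ inverts.

Let $X$ and $Y$ be local.
As $\rho$ preserves finite products, $Y$ inverts $\eta_U\times V$ for all $U$ and $V$.
Writing $X$ as a colimit of representables, we see that $Y^X$ inverts $\eta_U$.

Now let $g\colon Y\to X$ and $f\colon X\to I$ be arrows between local presheaves.
An element of $(\Pi_fg)(U)$ consists of some $i\in I(U)$ and an arrow $\yo U\times_IX\to Y$ over $X$.
The element $i$ extends uniquely to $\rho U$, and the presheaf $Z=\yo\rho U\times_IX$ is local.
The arrow $\yo U\times_IX\to Z$ is the pullback
\begin{equation}
\label{eq:mu}
\mu\colon\yo U\times_{\yo\rho U}Z\longrightarrow Z
\end{equation}
of the unit.
So $\Pi_fg$ is local provided that, for all $U$ and $i$,
precomposition with $\mu$ is a bijection on arrows into $Y$ over $X$.

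Suppose that $g$ is monic and that $\mu$, followed by $Z\to X$, factors through $Y$.
Let $z\in Z(V)$ with $V$ in $\cD\times\cK$.
Lemma~\ref{lem:refl}\textit{(ii)}, applied to the second coordinate of the image of $z$ in $\yo\rho U$,
gives $p\colon P\to V$ such that $\rho(p)$ is invertible and the restriction of $z$ along $p$ is in the image of $\mu$.
Both $X$ and $Y$ invert $p$, so the image of $z$ in $X(V)$ lies in $Y(V)$.
Every element of $Z$ is a restriction of such a $z$, hence $Z\to X$ factors through $Y$.
This completes the proof of \textit{(i)}.

Call a presheaf $H$ \emph{orthogonal} if $\Hom(\mu,H)$ is bijective for every arrow $\mu$ of the form~\eqref{eq:mu},
where $Z$ is now any local presheaf over $\yo\rho U$.
For \textit{(ii)} and \textit{(iii)} it suffices to show that $X$ and $Y$ are orthogonal.

If $\cK=\cK_1$, then $\rho$ has a left adjoint $\lambda$ by Lemma~\ref{lem:refl}\textit{(i)}, and $\lambda^*$ is left adjoint to $\rho^*$.
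Since $\lambda^*\yo U\cong\yo\rho U$, the functor $\lambda^*$ inverts the units.
It preserves pullbacks, so it inverts $\mu$.
Hence every local presheaf is orthogonal, and \textit{(iii)} follows.

For \textit{(ii)}, note that orthogonal presheaves are closed under limits and retracts.
So let $H$ be a sum of presheaves represented in $\cD\times\cK$.
Colimits are stable under pullback, so we may assume that $Z=\yo(A,V)$ with $V$ in $\cK$.
Let $W$ be the second coordinate of $U$, and let $M$ be the presheaf $\yo W\times_{\yo rW}\yo V$ on $\cT$.
The domain of $\mu$ is the presheaf $(A',W')\mapsto\cD(A',A)\times M(W')$.
By the Yoneda lemma in $\cD$, we must show that
\[
\Hom(\yo V,H(A,-))\longrightarrow\Hom(M,H(A,-))
\]
is bijective.
Here $H(A,-)$ is a sum of presheaves represented in $\cK$.
Both $\yo V$ and $M$ are connected, since each has exactly one element at the zero object,
and each presheaf represented in $\cK$ is a finite product of presheaves $\yo a_m$ with $m\in L$.
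We may therefore replace $H(A,-)$ by such a $\yo a_m$.

The presheaves $M$, $\yo V$ and $\yo a_m$ are additive functors into $\mathbb{F}_2$-vector spaces.
Natural transformations between additive functors are linear, because addition is induced by the biproducts of $\cT$.
By~\eqref{eq:pair}, $\yo a_m$ is the linear dual of $\cT(a_{m-1},-)$.
Hence, for additive $N$, the Yoneda lemma identifies $\Hom(N,\yo a_m)$ with the dual of $N(a_{m-1})$, naturally in $N$.
It remains to observe that $M(a_{m-1})\to\cT(a_{m-1},V)$ is a pullback of the bijection~\eqref{eq:dual}.
\end{proof}

We now describe what local presheaves fail to see.
Let $A_m$ be the presheaf on $\cD\times\cT$ represented by $(\one,a_m)$.
The terminal presheaf is represented by $(\one,0)$, so each $A_m$ has exactly one global element.
We write $0$ for any arrow into $A_m$ that factors through this element, and we name the arrows
\[
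A_0\overset{u}{\longrightarrow}A_1\overset{t}{\longrightarrow}A_2\overset{o}{\longleftarrow}\one
\]
given by $d_0$, $d_1$ and the global element.
Note that $u\neq0$.
Let $B\subseteq A_1$ be the image of $u$.
By~\eqref{eq:exact}, $B$ is the pullback of $o$ along $t$, and it is also the pointwise cokernel of $A_{-1}\to A_0$.
The presheaves $A_0$ and $A_2$ are local.
For $\cK=\cK_2$ so is $A_{-1}$, and hence so is $B$.

\begin{lem}
\label{lem:obstr}
Let $F$ be a local presheaf, and let $\phi\colon F\to A_2$ and $c\colon A_1\to F$ satisfy $\phi c=t$.
\begin{enumerate}
\item Let $\alpha\subseteq F\times A_0$ relate every global element of $F$ over $o$ to a global element of $A_0$.
Then $(c\times A_0)^*\alpha$ is not contained in the graph $\pbk{u,\id}\colon A_0\to A_1\times A_0$.
\item No arrow $e\colon F\times_{A_2}\one\to B$ restricts along $c$ to the identity of $B=A_1\times_{A_2}\one$.
\end{enumerate}
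\end{lem}

\begin{proof}
The arrow $t$ is a unit, so $c=c't$ for some $c'\colon A_2\to F$, and $\phi c'=\id$ because $A_2$ is local.
Since $tu=0$, the arrow $cu$ factors through the global element $c_0=c'o$, which lies over $o$.

In \textit{(i)}, the subobject $\alpha$ contains $\pbk{c_0,0}$, so $\pbk{u,0}\colon A_0\to A_1\times A_0$ factors through $(c\times A_0)^*\alpha$.
If it factored through the graph, we would have $u=u0=0$.
In \textit{(ii)}, we would have $u=ecu$ as arrows $A_0\to B$.
So $u$ would factor through $\one$, and again $u=0$.
\end{proof}

%---------------------------------------------------------------------------
\section{Two exact completions}
\label{sec:counter}

Lemma~\ref{lem:obstr} defeats the candidates for a full diagram, or for a dependent product,
that belong to the smaller of two presheaf categories.
To defeat all candidates we take infinitely many copies of the reflection and enlarge one copy at a time.

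\begin{theor}
\label{thm:plain}
There are quasi-cartesian categories $\cC_1$ and $\cC_2$, whose exact completions are pretoposes with a natural numbers object,
such that
\begin{enumerate}
\item $(\cC_1)_{\mathrm{ex}}$ is locally cartesian closed, but $\cC_1$ does not have all dependent full diagrams;
\item $\cC_2$ has weak dependent products and $(\cC_2)_{\mathrm{ex}}$ is cartesian closed with universal quantification along all arrows,
but $(\cC_2)_{\mathrm{ex}}$ is not locally cartesian closed.
\end{enumerate}
\end{theor}

\begin{proof}
Let $\cK$ be $\cK_1$ in the first case and $\cK_2$ in the second.
For $n\in\mathbb{N}$, let $\cS_n$ be the category of sequences $(W_j)_{j\in\mathbb{N}}$ of objects of $\cT$, almost all zero,
such that $W_j$ is in $\cK$ for $j\geq n$.
Arrows are taken coordinatewise.
Separating the coordinate $n$, we have $\cS_n\cong\cD\times\cK$ and $\cS_{n+1}\cong\cD\times\cT$ for a category $\cD$ with finite products.
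So $\rho^*$ embeds $\cE_n=\PSh(\cS_n)$ in $\cE_{n+1}$.
Let $\cE$ be the colimit of this chain, regarded as a union of full subcategories.

Every finite diagram in $\cE$ lies in some $\cE_n$,
and a universal property that holds in $\cE_m$ for all large $m$ holds in $\cE$.
Hence $\cE$ is a pretopos with a natural numbers object.
The embeddings preserve projectives, so an object of $\cE_n$ is projective in $\cE$ if and only if it is so in $\cE_n$.
The projectives of $\cE$ therefore form a projective cover $\cC$, and $\cE\simeq\Cex$ by Theorem~\ref{thm:cv}.
They are closed under finite products, since each $\cS_n$ has finite products.
By Proposition~\ref{prop:transfer}, $\cE$ has exponentials and universal quantification,
and it has the dependent products of all pairs $Y\to X\to I$ where $X$ and $Y$ are finite limits of projectives.
In particular $\cC$ has weak dependent products.
In the first case $\cE$ has all dependent products.

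It remains to prove the negative statements.
Let $A_m^j$ be represented by the sequence with $a_m$ in place $j$ and zero elsewhere,
and let $B^j$ be the image of $A_0^j\to A_1^j$.
The objects $A_0^j$ and $A_2^j$ lie in $\cE_0$, and in the second case so does $B^j$.
Form in $\cE_0$ the arrow
\[
f=\coprod_j o\ \colon\ X=\coprod_j\one\ \longrightarrow\ I=\coprod_jA_2^j,
\]
which belongs to $\cC$.
Let $w_n\colon A_1^n\to I$ be $t$ followed by the $n$-th injection.
It is an arrow of $\cC$ that lies in $\cE_{n+1}$, and $A_1^n\times_IX=B^n$.

\textit{(i)}
Let $g\colon Y=\coprod_jA_0^j\to X$ be the sum of the arrows $A_0^j\to\one$.
Suppose that $\phi\colon F\to I$ and $\alpha$ form a dependent full diagram over $f,g$, and choose $n$ such that they lie in $\cE_n$.
We have $A_1^n\times_IY=B^n\times A_0^n$, and the graph of $u$ is a total relation at $w_n$.
So there is $c\colon A_1^n\to F$ over $I$ such that $c^*\alpha$ is contained in that graph.
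Pull everything back to the summand $A_2^n$ of $I$.
The pullback of $F$ lies in $\cE_n$, so it is local.
The pullback of $\alpha$ satisfies the hypothesis of Lemma~\ref{lem:obstr}\textit{(i)}, because $\alpha$ is total and $\one$ is projective.
This contradicts that lemma.

\textit{(ii)}
Let $b\colon\coprod_jB^j\to X$ be the sum of the arrows $B^j\to\one$.
Suppose that $\Pi_fb$ exists in $\cE$, and choose $n$ such that it lies in $\cE_n$.
The identity of $B^n$ is a section of $b$ at $w_n$, so it is the restriction of the evaluation along some $c\colon A_1^n\to\Pi_fb$ over $I$.
Pulling back to $A_2^n$, we contradict Lemma~\ref{lem:obstr}\textit{(ii)}.
\end{proof}

Carboni and Rosolini also stated that weak simple products characterise cartesian closed exact completions~\cite{CaRo}.
For categories with only weak products, this fails as well.

\begin{corol}
\label{cor:cc}
There is a category with weak finite limits and weak simple products whose exact completion is not cartesian closed.
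\end{corol}

\begin{proof}
We keep the notation of case \textit{(ii)} above.
The slice $\cC/I$ is a projective cover of $\cE/I$.
Given $Y$, $Z$ and $Z'$ in $\cC/I$, any arrow $Y\to Z\times_IZ'$ has a dependent product along $Z\times_IZ'\to Z$,
since $Z\times_IZ'$ is a finite limit of projectives.
So $\cC/I$ has weak simple products.
As $f$ is monic, an exponential $(fb)^f$ in $\cE/I$ would be a dependent product of $b$ along $f$, and there is none.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:plain}\textit{(ii)}, the second condition in Theorem~\ref{thm:diag} can neither be dropped
nor be restricted to arrows with projective domain.
\end{rem}

%---------------------------------------------------------------------------
\section{Kripke models of CETCS}
\label{sec:cetcs}

The theory CETCS is formulated over intuitionistic logic in the first-order language of categories~\cite{Pa}.
In the presentation of~\cite[Section~5]{EP}, its axioms say the following.
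\begin{enumerate}[label=(\alph*)]
\item There are finite limits, finite colimits and a natural numbers object.
\item The category is elemental.
\item Every object receives a surjection from a choice object.
\item The initial object has no elements, each element of a sum belongs to one of the summands,
and the two injections $\one\to\one+\one$ are different.
\item Every arrow is a surjection followed by a mono, and equivalence relations are kernel pairs.
\item Composable pairs have universal dependent products.
\end{enumerate}
In an elemental category with finite limits, (f) is equivalent to local cartesian closure~\cite[Theorem~6.8]{Pa},
and we use it in that form.
We write CETCS$^-$ for the axioms (a)--(e).

\begin{theor}
\label{thm:kripke}
Each of the following theories has a Kripke model, and is therefore consistent.
\begin{enumerate}
\item CETCS, together with the assertion that the category of choice objects is not closed for pseudo-relations.
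\item CETCS$^-$, together with the assertions that
the category is cartesian closed and has universal quantification along all arrows,
that the choice objects are closed under finite products and have weak dependent products,
and that the category is not locally cartesian closed.
\end{enumerate}
\end{theor}

In both theories the choice objects form a quasi-cartesian projective cover in which every surjection splits.
So the theorem refutes the converses of~\eqref{eq:chain} under the standing hypotheses of~\cite{EP}.

The idea of the proof is to use the embeddings of the previous section as transitions in a Kripke model,
and to add further transitions which adjoin generic elements.
Slicing would not do for this purpose, since pullback need not preserve projectives.
We use homotopy slices instead.

For $\Gamma$ in $\cM$, let $\cH(\Gamma)$ be the category whose objects are the surjections $X\to\Gamma$ in $\cM$.
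Its arrows $X\to Y$ are homomorphisms over $\Gamma$,
where two are identified if their difference factors as $X\to P\to\ker(Y\to\Gamma)$ with $P$ projective.
This relation is a congruence, and $\cH(0)=\cT$.
Composition with a surjection $p\colon\Gamma'\to\Gamma$ defines a functor $\Sigma_p\colon\cH(\Gamma')\to\cH(\Gamma)$.

\begin{lem}
\label{lem:hslice}
\begin{enumerate}
\item The category $\cH(\Gamma)$ has finite products, and $\Sigma_p$ has a right adjoint.
\item For every $W$ in $\cH(\Gamma')$, the functor $\cH(\Gamma')/W\to\cH(\Gamma)/\Sigma_pW$ is full and essentially surjective.
\item For every small category $\cD$, restriction of presheaves along $\id_{\cD}\times\Sigma_p$ preserves dependent products.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)}
The identity of $\Gamma$ is terminal.
The product of $X$ and $Y$ is $X\times_\Gamma Y$, since its kernel over $\Gamma$ is the direct sum of the two kernels.
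The right adjoint sends $X$ to $\Gamma'\times_\Gamma X$, since the kernel of this over $\Gamma'$ is the kernel of $X\to\Gamma$.

\textit{(ii)}
We first show that every object $z\colon Z\to W$ of a slice $\cH(\Gamma)/W$ is isomorphic to one given by a surjection.
Choose a surjection $q\colon P\to W$ with $P$ projective, and consider $(z,q)\colon Z\oplus P\to W$.
The inclusion $\iota\colon Z\to Z\oplus P$ is a homomorphism over $W$.
Lift $P\to\Gamma$ to $l\colon P\to Z$.
Then $(\id,l)\colon Z\oplus P\to Z$ is a retraction of $\iota$ over $\Gamma$,
and $\iota(\id,l)-\id$ factors through $\pbk{l,-\id}\colon P\to\ker(Z\oplus P\to\Gamma)$.
So $\iota$ is invertible in $\cH(\Gamma)$.

For $W$ in $\cH(\Gamma')$, a surjection onto $W$ is an object of $\cH(\Gamma')/W$, which gives essential surjectivity.
For fullness, the same replacement over $\Gamma'$ lets us consider only surjections $z_1\colon Z_1\to W$ and $z_2\colon Z_2\to W$.
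Let $h\colon Z_1\to Z_2$ be a homomorphism over $\Gamma$ with $z_2h-z_1=k_2k_1$,
where $k_1\colon Z_1\to P$, $k_2\colon P\to\ker(W\to\Gamma)$ and $P$ is projective.
Lift $k_2$ along $z_2$ to $k_2'\colon P\to Z_2$, which necessarily lands in $\ker(Z_2\to\Gamma)$.
Then $h'=h-k_2'k_1$ equals $h$ in $\cH(\Gamma)$.
It satisfies $z_2h'=z_1$, so it is a homomorphism over $\Gamma'$.

\textit{(iii)}
Let $Y\to X\to I$ be arrows of presheaves on a category $\cS$.
An element of their dependent product at $U$ consists of $i\in I(U)$ and a section of $Y_i\to X_i$,
where $X_i$ and $Y_i$ are the fibres over $i$, regarded as presheaves on $\cS/U$.
By \textit{(ii)}, the functors induced on slices by $\id_{\cD}\times\Sigma_p$ are full and essentially surjective.
Restriction along such a functor is full and faithful, so it induces a bijection on these sections.
\end{proof}

We now define the models, with $\cK=\cK_1$ for the first and $\cK=\cK_2$ for the second.
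Given a list $(\Gamma_0,\dots,\Gamma_{n-1})$ of objects of $\cM$, its \emph{site} is the category of sequences $(U_j)_{j\in\mathbb{N}}$
such that $U_j$ is in $\cH(\Gamma_j)$ for $j<n$, while for $j\geq n$ the $U_j$ are in $\cK$ and almost all zero.
It is countable and has finite products.
A list can be modified by two kinds of \emph{steps}, each of which comes with a functor from the new site to the old one.
\begin{enumerate}[label=(\Alph*)]
\item Append $\Gamma_n=0$. The functor applies $r$ to the coordinate $n$.
\item Choose $j<n$ and a surjection $p\colon\Gamma'\to\Gamma_j$, and replace $\Gamma_j$ with $\Gamma'$.
The functor applies $\Sigma_p$ to the coordinate $j$.
\end{enumerate}
A \emph{node} is a finite sequence of steps starting from the empty list, and nodes are ordered by extension.
Let $\cS_w$ be the site of the list reached at $w$, and let $\cE_w=\PSh(\cS_w)$.
For $w\leq w'$, composing the functors of the steps gives $\pi\colon\cS_{w'}\to\cS_w$.
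The transition $\cE_w\to\cE_{w'}$ is $\pi^*$, which we usually omit from the notation.
These transitions compose strictly, so we obtain a Kripke structure for the language of categories,
with equality interpreted as equality at each node.

In order that each $\cE_w$ be a set, we keep only those presheaves whose values lie in $V_{\omega+k}$ for some finite $k$ depending on the presheaf.
The sites are countable.
Hence this class contains the representables and the constant presheaf $\mathbb{N}$,
and it is closed, up to isomorphism, under finite limits and colimits, dependent products and the canonical covers by sums of representables.

Transitions preserve finite limits, finite colimits and the natural numbers object, which are all computed pointwise.
They preserve projectives, because each $\pi$ has a right adjoint.
The elements at $w'$ of an object $X$ of $\cE_w$ are the members of the set $X(\pi\one)$.

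\begin{lem}
\label{lem:force}
Let $w$ be a node.
\begin{enumerate}
\item Every object of $\cS_w$ is isomorphic to $\pi\one$ for some $w'\geq w$.
\item The node $w$ forces that an arrow of $\cE_w$ is surjective, or injective, if and only if it is so pointwise.
It forces that two parallel arrows agree on elements if and only if they are equal,
and that all elements of one subobject belong to another if and only if the first is contained in the second.
\item The node $w$ forces that $P$ is a choice object if and only if $P$ is projective in $\cE_w$.
\item The node $w$ forces CETCS$^-$, and that choice objects are closed under finite products.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)}
Let $(U_j)$ be in $\cS_w$.
Apply steps (A) until every non-zero $U_j$ lies within the list.
Each $U_j$ within the list is now a surjection onto $\Gamma_j$, and we apply a step (B) along each of them.

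\textit{(ii)}
Each of these statements about elements is forced at $w$
exactly when the corresponding statement about sets holds at $\pi\one$ for all $w'\geq w$.
Now apply \textit{(i)}.

\textit{(iii)}
By \textit{(ii)}, $P$ is forced to be a choice object if and only if, at every $w'\geq w$, each epi onto $P$ splits.
This says that $P$ is projective at every $w'\geq w$, and transitions preserve projectives.

\textit{(iv)}
By the forcing clauses for $\forall$ and $\exists!$,
a diagram is forced to have one of the universal properties under consideration
exactly when it has that property at all later nodes.
This gives (a).
Axiom (b) follows from \textit{(ii)}, and (c) from \textit{(ii)} and \textit{(iii)}.
Axiom (d) holds because sums are computed pointwise.
Axiom (e) holds because images and quotients exist at each node and are preserved by transitions.
The last statement follows from \textit{(iii)}, since the sites have finite products.
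\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kripke}]
Steps (B) preserve all dependent products by Lemma~\ref{lem:hslice}, and steps (A) are governed by Proposition~\ref{prop:transfer}.
In the first model, then, all transitions preserve all dependent products, so CETCS is forced.
In the second, they preserve exponentials, universal quantification and the dependent products of arrows between projectives.
Covering the latter with choice objects gives weak dependent products.
Together with Lemma~\ref{lem:force}, this proves all the positive assertions.

To force the negation of a sentence, we must show that no node forces that sentence.
Fix a node $w$, and let $w^+$ be obtained from it by a step (A).
Then $\cS_w\cong\cD\times\cK$ and $\cS_{w^+}\cong\cD\times\cT$, and the transition is $\rho^*$.
We use the notation of Lemma~\ref{lem:obstr} in $\cE_{w^+}$.
Up to isomorphism, its local presheaves are those that come from $\cE_w$.

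\textit{(ii)}
The arrows $B\to\one$ and $o\colon\one\to A_2$ come from $\cE_w$.
If $w$ forced local cartesian closure, some object $F\to A_2$ of $\cE_w$ would be forced to be their dependent product.
It would then be a dependent product in $\cE_{w^+}$.
So the identity of $B$ would be the restriction of the evaluation along some $c\colon A_1\to F$ over $A_2$,
contrary to Lemma~\ref{lem:obstr}\textit{(ii)}.

\textit{(i)}
The arrows $g\colon A_0\to\one$ and $o\colon\one\to A_2$ come from arrows between projectives of $\cE_w$.
Suppose that $w$ forces closure for pseudo-relations.
Then there are $\phi\colon F\to A_2$ and $P\to F\times\one\times A_0$ in $\cE_w$ which are forced to be a full family over $o,g$.
Let $\alpha\subseteq F\times A_0$ be the image of the second arrow.
Condition (a) of Definition~\ref{def:pseudo}, read at $w^+$,
shows that $\alpha$ satisfies the hypothesis of Lemma~\ref{lem:obstr}\textit{(i)}.

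Let $w'$ be obtained from $w^+$ by the step (B) along $a_1\to0$ in the new coordinate,
and let $\pi\colon\cS_{w'}\to\cS_{w^+}$ be the corresponding functor.
Then $\pi\one=(\one,a_1)$, and the identity of this object is an element $z\in A_1$ at $w'$.
In $\cE_{w'}$, cover the pullback of $u$ along $z$ with a projective $R$.
The elements $y\in A_0$ in the image of $R$ are those with $uy=z$.
The image of $u$ is the pullback of $o$ along $t$, so it is forced that such a $y$ exists if and only if $tz=o$.
Therefore $w'$ forces that $R\to\one\times A_0$ is a pseudo-relation over $o,g$ with domain index $tz$.
By fullness there is an element $c\in F$ at $w'$ such that $\phi c=tz$ and
\begin{equation}
\label{eq:forced}
w'\Vdash(\forall y\in A_0)\,\bigl(\pbk{c,y}\inar\alpha\ \Rightarrow\ uy=z\bigr).
\end{equation}
The element $c$ is a member of $F(\one,a_1)$, that is, an arrow $c\colon A_1\to F$ in $\cE_{w^+}$, and $\phi c=t$.

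By Lemma~\ref{lem:force}\textit{(ii)}, statement~\eqref{eq:forced} is an inclusion between subobjects of $A_0$ in $\cE_{w'}$.
Evaluate it at an object $U$ of $\cS_{w'}$, and let $k\colon\pi U\to(\one,a_1)$ be the image under $\pi$ of $U\to\one$.
It then says that, for all $y\in A_0(\pi U)$, if $\pbk{ck,y}$ is in $\alpha(\pi U)$ then $uy=k$.
By Lemma~\ref{lem:hslice}\textit{(ii)}, every object of $\cS_{w^+}/(\one,a_1)$ is isomorphic to such a $k$.
Hence $(c\times A_0)^*\alpha$ is contained in the graph of $u$, contrary to Lemma~\ref{lem:obstr}\textit{(i)}.
\end{proof}

\begin{rem}
Let $X$ and $Y$ be objects in a model of CETCS, and let $P\to X$ be a surjection from a choice object.
Every total relation from $X$ to $Y$ contains the image of an arrow $P\to X\times Y$ over $X$.
So the exponential $Y^P$ indexes a full set of relations from $X$ to $Y$.
In the first model this applies to each fibre of $o\colon\one\to A_2$ separately.
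The proof shows that no single family over $A_2$ provides full sets for all the fibres.
\end{rem}

In conclusion, we can say exactly how far the main theorem of~\cite{EP} can be reversed or weakened along~\eqref{eq:chain}.

\begin{corol}
For quasi-cartesian categories whose objects are all choice objects,
closure for pseudo-relations, local cartesian closure of the exact completion and existence of weak dependent products
are equivalent over classical logic.
Over intuitionistic logic, each is strictly stronger than the next.
\end{corol}

\begin{proof}
Combine Theorems~\ref{thm:known}, \ref{thm:lem} and~\ref{thm:kripke}.
\end{proof}

%---------------------------------------------------------------------------
\end{document}
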